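\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand\N{\mathbb{N}}
\newcommand\NTP{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Nilpotency of Engel groups and Lie algebras, the case $\mathrm{NTP}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-Engel Lie algebra and every locally nilpotent $n$-Engel group whose theory is \NTP\ (for instance NIP or simple) is nilpotent. There is no restriction on $n$ or on the characteristic, and no categoricity assumption. We deduce that every locally finite \NTP\ group of finite exponent is nilpotent-by-finite. For groups with a simple theory we also remove the local hypothesis: those which are $n$-Engel, or of exponent $2^k$, are nilpotent.
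\end{abstract}

\maketitle

\section{Introduction}

A group or a Lie ring is \textit{$n$-Engel} if the commutator $[x,y,\ldots,y]$, with $n$ occurrences of $y$, is identically trivial. Zelmanov proved that $n$-Engel Lie rings are locally nilpotent \cite{Zel}. They need not be nilpotent: Razmyslov \cite{Raz} found non-soluble $(p-2)$-Engel Lie algebras in each characteristic $p\geq5$. One would like to know which conditions on the first-order theory close the gap between local and global nilpotency.

Wilson \cite{Wil82} conjectured that, for groups, $\omega$-categoricity is such a condition. The corresponding statement for associative rings is a theorem of Cherlin \cite{Che}. D'Elb\'ee treated $3$-Engel Lie algebras of characteristic $5$ in \cite{dE1}, which is the starting point of this paper, and then $4$-Engel Lie algebras of characteristic $3$ and $4$-Engel $5$-groups \cite{dE2,dE3}. With Traustason he recently settled $\omega$-categorical $n$-Engel Lie algebras of characteristic $p\geq n$ \cite{dET}.

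D'Elb\'ee, Davoust and Tindzogho Ntsiri \cite{dEDT} view Wilson's conjecture as one instance of a wider principle:
\begin{center}
\textit{a tame structure which is uniformly locally nilpotent should be nilpotent.}
\end{center}
For stable groups this is known, see \cite{BCM,Wag97,Wag99}. Beyond stability, it is established in \cite{dEDT} for NIP associative rings, with an application to $n$-Engel Lie algebras of characteristic $p>n$ that are both NIP and $\omega$-categorical. The nilpotency theorems of Macpherson \cite{Mac}, Krupi\'nski \cite{Kru} and Dobrowolski and Wagner \cite{DW} likewise combine a tameness condition with $\omega$-categoricity.

We prove the principle for groups and Lie rings in the class of \NTP\ theories, which contains all NIP theories and all simple theories. We do not assume $\omega$-categoricity.

\begin{theoremA}
Every $n$-Engel Lie ring with an \NTP\ theory is nilpotent. Every locally nilpotent $n$-Engel group with an \NTP\ theory is nilpotent.
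\end{theoremA}

In particular, every non-nilpotent $n$-Engel Lie algebra has the independence property and the tree property of the second kind. Theorem A leads to a statement on groups of finite exponent in which the number of generators plays no role.

\begin{theoremB}
Every locally finite group of finite exponent with an \NTP\ theory is nilpotent-by-finite.
\end{theoremB}

Both theorems hold for arbitrary substructures of an \NTP\ group or Lie ring, definable or not. We use this to solve the local nilpotency problem for Engel groups, and the Burnside problem for $2$-groups, in simple theories.

\begin{theoremC}
Let $G$ be a group with a simple theory. If $G$ is $n$-Engel for some $n$, or has exponent $2^k$ for some $k$, then $G$ is nilpotent.
\end{theoremC}

The difficulty in Theorem A is that an \NTP\ group may have infinite chains of uniformly definable subgroups, so one cannot pick a minimal centraliser. We choose elements at random instead. Let a finitely generated nilpotent group $H$ act on an abelian group $A$, and filter $A$ by the centralisers of the derived series of $H$. We show that a bounded number of random elements have the same fixed points as $H$, up to finite index, modulo half of the terms of this filtration. These elements generate a group of bounded class, which bounds the length of the filtration. A second random choice disposes of the finite indices.

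Several ingredients are borrowed. Lemma \ref{lm:essential} is a variant of the chain condition of Chernikov, Kaplan and Simon \cite{CKS}. Random subproducts are due to Babai, Luks and Seress \cite{BLS}, and the symmetry argument in Lemma \ref{lm:soluble} is that of the sampling lemma \cite{GW}. The idea of comparing the iterated centralisers of a group with those of a subgroup goes back to Bryant \cite{Bry}. The proof of Theorem C ends with the classical analysis of intersections of maximal nilpotent subgroups.

We do not know whether Theorem C holds in all \NTP\ theories. Our methods say nothing about Wilson's conjecture for structures that are not \NTP.

\subsection*{Notations and conventions}
In a group, $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. Commutators and brackets are left-normed. The derived, lower central and upper central series of $H$ are written $H^{(i)}$, $\gamma_i(H)$ and $\zeta_i(H)$. Definable means definable with parameters.

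\section{Extended introduction}

This section collects the definitions and the published results that we use.

\subsection{Uniformity}
Let $f:\N\to\N$. We call a group or a Lie ring \textit{$f$-bounded} if, for all $r$, each substructure generated by at most $r$ elements is nilpotent of class at most $f(r)$. This property is given by identities, so it passes to ultraproducts. The following comes from the solution of the restricted Burnside problem.

\begin{fact}[Zelmanov \cite{Zel}; see Wilson \cite{Wil91} for (2)]\label{fact:zelmanov}
For each $n$ there is a function $f$ such that the following are all $f$-bounded:
\begin{enumerate}
\item $n$-Engel Lie rings;
\item locally nilpotent $n$-Engel groups;
\item locally nilpotent groups of exponent dividing $n$.
\end{enumerate}
\end{fact}

\begin{fact}[Zorn, Gruenberg; see {\cite[\S12.3]{Rob}}]\label{fact:zorn}
Finite Engel groups are nilpotent, and soluble Engel groups are locally nilpotent.
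\end{fact}

\subsection{Theories without the tree property of the second kind}
An \textit{$m$-array} for a formula $\varphi(z;\bar y)$ is a family of parameters $(\bar b_{ij})_{1\leq i,j\leq m}$ such that:
\begin{itemize}
\item for each $i$, the formulas $\varphi(z;\bar b_{i1}),\ldots,\varphi(z;\bar b_{im})$ are pairwise inconsistent;
\item for each map $\eta$ from $\set{1,\ldots,m}$ to itself, $\bigwedge_i\varphi(z;\bar b_{i\eta(i)})$ has a solution.
\end{itemize}
A theory is \NTP\ if no formula has $m$-arrays for all $m$. This property passes to interpretable structures, so the underlying Lie ring of an \NTP\ Lie algebra is \NTP. Theorems A and B only use it for the quantifier-free formulas
\[\varphi_l(z;x_1,\ldots,x_l,y):\qquad [z,x_1,\ldots,x_l]=y.\]

Some uniformity is needed in these theorems. Take an algebraically closed valued field with value group $\mathbb Q$, valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$, and let $0\neq t\in\mathfrak m$. The ring $R=\mathfrak m/t\mathcal O$ is NIP and locally nilpotent, yet $R^2=R\neq0$. The construction in Corollary \ref{cor:rings} turns it into a locally nilpotent NIP Lie ring which is not nilpotent.

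\subsection{Simple theories}
Simple theories are \NTP. For Theorem C we need two more of their properties.

\begin{fact}\label{fact:simple}
Let $G$ be a group with a simple theory.
\begin{enumerate}
\item \cite[\S4.2]{Wag00} If $E_0,E_1,\ldots$ are subgroups defined by instances of one formula, then $E_0\cap\ldots\cap E_{i+1}$ has finite index in $E_0\cap\ldots\cap E_i$ for some $i$.
\item \cite{Mil} Every soluble subgroup $S$ of $G$ is contained in a definable soluble-by-finite subgroup which is normalised by $N_G(S)$.
\end{enumerate}
\end{fact}

\section{Solution for \NTP\ Engel groups and Lie rings}

\subsection{Notations}
We fix a complete \NTP\ theory $T$ of groups or of Lie rings, and a function $f$. For each $l\geq1$ we fix $m(l)$ such that $\varphi_l$ has no $m(l)$-array in a model of $T$. We treat groups and Lie rings together, using the vocabulary of groups. In a Lie ring, read \textit{subring} for subgroup and \textit{ideal} for normal subgroup.

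Until the end of Subsection \ref{sub:random}, $P$ is an $f$-bounded subgroup of a model of $T$, $A$ is an abelian normal subgroup of $P$, and $H$ is a finitely generated subgroup of $P$. None of them is assumed to be definable. Since $H$ is nilpotent, all its subgroups are finitely generated.

We write $A$ additively. For $x\in H$, the map $a\mapsto[a,x]$ is an endomorphism of $A$. For $D,E\leq A$ we write $D\lesssim E$ if $D\cap E$ has finite index in $D$. This relation is transitive. For $B\subseteq H$ and $D\leq A$ put
\[C(B/D)=\set{a\in A\mid [a,x]\in D\text{ for all }x\in B},\]
and define $Z_0(B)=0$ and $Z_{j+1}(B)=C(B/Z_j(B))$. A subgroup of $A$ is \textit{$l$-closed} if it is a finite intersection of kernels of maps $a\mapsto[a,x_1,\ldots,x_l]$ with $x_1,\ldots,x_l\in H$. The zero subgroup is $0$-closed.

\subsection{Preparation}

\begin{lemma}\label{lm:basic}
Let $B\subseteq H$ be finite and let $D,E\leq A$.
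\begin{enumerate}
\item If $D\lesssim E$ then $C(B/D)\lesssim C(B/E)$.
\item If $D$ is $l$-closed then $C(B/D)$ is $(l+1)$-closed.
\item If $D$ is $\gen B$-invariant, then $C(B/D)=C(\gen B/D)$ and this subgroup is $\gen B$-invariant. Hence $Z_j(B)=Z_j(\gen B)$, and $Z_j(N)$ is $j$-closed for every $N\leq H$.
\item If $|B|<r$ then $Z_{f(r)}(B)=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(1)$, the maps $a\mapsto[a,x]$ with $x\in B$ induce a homomorphism from $C(B/D)$ to the finite group $(D/(D\cap E))^B$. Its kernel lies in $C(B/E)$. Item $(2)$ is immediate. For $(3)$, given $a\in A$, the elements $x\in\gen B$ with $[a,x]\in D$ form a subgroup, and $[C(\gen B/D),\gen B]\leq D\leq C(\gen B/D)$. For $(4)$, each $\gen{a,B}$ has class at most $f(r)$.
\end{proof}

Given subgroups $K_1,\ldots,K_r$ of $A$, call an index $i$ \textit{essential} if $\bigcap_{j\neq i}K_j\not\lesssim K_i$. The empty intersection is $A$.

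\begin{lemma}\label{lm:essential}
If $K_1,\ldots,K_r$ are $l$-closed, then fewer than $m(l)$ indices are essential.
\end{lemma}
\begin{proof}
Put $m=m(l)$ and suppose that $1,\ldots,m$ are essential. For $i\leq m$ let $J_i=\bigcap_{j\neq i}K_j$. Among the finitely many maps whose kernels define $K_i$, there is one, say $\theta_i$, such that $\theta_i(J_i)$ is infinite. Choose $a_{i1},\ldots,a_{im}\in J_i$ with distinct images under $\theta_i$.

The formulas $\theta_i(z)=\theta_i(a_{ij})$ are instances of $\varphi_l$, and for fixed $i$ they are pairwise inconsistent. If $k\neq i$ then $J_k\leq K_i\leq\ker\theta_i$. So for any $\eta$, the element $z=\sum_k a_{k\eta(k)}$ satisfies $\theta_i(z)=\theta_i(a_{i\eta(i)})$ for all $i$. This is an $m$-array, a contradiction.
\end{proof}

Let $Q$ be a group with a fixed list of generators $s_1,\ldots,s_d$. A \textit{random element} of $Q$ is a product $s_1^{\epsilon_1}\cdots s_d^{\epsilon_d}$, where the $\epsilon_i$ are independent and uniform in $\set{0,1}$. In a Lie ring we take $\sum_i\epsilon_is_i$.

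\begin{lemma}[\cite{BLS}]\label{lm:subproduct}
A random element of $Q$ lies in a given proper subgroup $S$ with probability at most $1/2$.
\end{lemma}
\begin{proof}
Let $i$ be maximal with $s_i\notin S$. The random element lies in $S$ if and only if $s_1^{\epsilon_1}\cdots s_i^{\epsilon_i}$ does. For given $\epsilon_1,\ldots,\epsilon_{i-1}$, this holds for at most one value of $\epsilon_i$.
\end{proof}

\subsection{Nilpotency up to finite index}\label{sub:random}
The constants in this subsection depend only on $T$ and $f$. In particular they do not depend on the number of generators of $H$.

\begin{lemma}\label{lm:soluble}
There is a constant $d$ such that $Z_1(H^{(d)})$ has finite index in $A$.
\end{lemma}
\begin{proof}
Put $t=4m(2)$, $c=f(t+1)$ and $d=2c$. The subgroups $D_i=Z_1(H^{(i)})$ are $1$-closed and $H$-invariant, and they increase with $i$. We have
\begin{equation}\label{eq:step}
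C(H/D_i)\leq D_{i+1}.
\end{equation}
Indeed, let $a\in C(H/D_i)$. Since $H^{(i)}$ centralises $D_i$, the map $x\mapsto[a,x]$ is a homomorphism from $H^{(i)}$ to the abelian group $D_i$. It therefore vanishes on $H^{(i+1)}$.

Say that a finite set $B\subseteq H$ is \textit{good for $i$} if $C(B/D_i)\lesssim C(H/D_i)$. Let $x_1,\ldots,x_{t+1}$ be independent random elements of $H$, and let $B=\set{x_1,\ldots,x_t}$.

\begin{claim}
For each $i$, the set $B$ is good for $i$ with probability at least $1/2$.
\end{claim}
\begin{proof}
The subgroups $K_j=C(\set{x_j}/D_i)$, for $1\leq j\leq t+1$, are $2$-closed. By Lemma \ref{lm:essential}, fewer than $m(2)$ indices are essential. By symmetry, the index $t+1$ is essential with probability at most $m(2)/(t+1)\leq1/4$.

Now fix $x_1,\ldots,x_t$ such that $B$ is not good for $i$, and put
\[S=\set{x\in H\mid C(B/D_i)\lesssim C(\set x/D_i)}.\]
By Lemma \ref{lm:basic} (3), $S$ is a subgroup of $H$. It is proper: if it contained a finite generating set of $H$, then $B$ would be good for $i$. By Lemma \ref{lm:subproduct}, $x_{t+1}\notin S$ with probability at least $1/2$, and in that case $t+1$ is essential. Hence the probability that $B$ is not good for $i$ is at most $2\cdot\frac14$.
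\end{proof}

By linearity of expectation, some set $B$ with $|B|\leq t$ is good for at least $c$ of the $2c$ indices $i<d$. Let $i_0<\ldots<i_{c-1}$ be such indices and put $i_c=d$. We show by induction that $Z_j(B)\lesssim D_{i_j}$ for $j\leq c$. This is clear for $j=0$. If it holds for some $j<c$, then Lemma \ref{lm:basic} (1) and \eqref{eq:step} give
\[Z_{j+1}(B)=C(B/Z_j(B))\lesssim C(B/D_{i_j})\lesssim C(H/D_{i_j})\leq D_{i_j+1}\leq D_{i_{j+1}}.\]
By Lemma \ref{lm:basic} (4) we have $Z_c(B)=A$, so $A\lesssim D_d$.
\end{proof}

\begin{lemma}\label{lm:abelian}
For each $l$ there is a constant $l'$ with the following property. If $N\leq H$ and $Z_l([N,N])$ has finite index in $A$, then so does $Z_{l'}(N)$.
\end{lemma}
\begin{proof}
Let $Y$ be a finite generating set of $N$ and put $E_s=Z_s([N,N])$. Each $E_s$ is $s$-closed and $N$-invariant.

\smallskip
\noindent\textbf{Step 1.} We study the action of $N$ on $X=E_{s+1}/E_s$ for a fixed $s$. Let $B\subseteq Y$ be minimal such that $C(B/E_s)\lesssim C(Y/E_s)$. By minimality, every index is essential in the family $(C(\set x/E_s))_{x\in B}$. So $|B|<m(s+1)$.

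For $B'\subseteq N$, define $Z_j^X(B')\leq X$ in the same way as $Z_j(B')\leq A$. By the choice of $B$ we have $Z_1^X(B)\lesssim Z_1^X(Y)$. We prove by induction that $Z_j^X(B)\lesssim Z_j^X(Y)$ for all $j$.

Each of the finitely many maps $u\mapsto[u,b_1,\ldots,b_j]$, with $b_i\in B$, sends $Z_{j+1}^X(B)$ into $Z_1^X(B)$. So some subgroup $U$ of finite index in $Z_{j+1}^X(B)$ is sent into $Z_1^X(Y)$ by all of them. Since $[N,N]$ centralises $X$, the endomorphisms $u\mapsto[u,x]$ of $X$, for $x\in N$, commute. Hence for $u\in U$ and $y\in Y$,
\[[u,y,b_1,\ldots,b_j]=[u,b_1,\ldots,b_j,y]=0.\]
Thus $[U,y]\leq Z_j^X(B)\lesssim Z_j^X(Y)$ for each $y\in Y$. As $Y$ is finite, $U\lesssim Z_{j+1}^X(Y)$, which completes the induction.

With $c_s=f(m(s+1))$, Lemma \ref{lm:basic} (4) now gives $X=Z_{c_s}^X(B)\lesssim Z_{c_s}^X(Y)$.

\smallskip
\noindent\textbf{Step 2.} By Step 1, a subgroup of finite index in $E_{s+1}$ is sent into $E_s$ by all the maps $a\mapsto[a,y_1,\ldots,y_{c_s}]$ with $y_i\in Y$. By Lemma \ref{lm:basic} (1), applied $c_s$ times, $E_s\lesssim Z_k(Y)$ implies $E_{s+1}\lesssim Z_{k+c_s}(Y)$. Starting from $E_0=0$ we obtain
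\[A\lesssim E_l\lesssim Z_{l'}(Y)=Z_{l'}(N),\qquad\text{where }l'=c_0+\ldots+c_{l-1}.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:finite}
There is a constant $l\geq1$ such that, for all $y_1,\ldots,y_l\in P$, the map $a\mapsto[a,y_1,\ldots,y_l]$ has finite image on $A$.
\end{corollary}
\begin{proof}
Start from Lemma \ref{lm:soluble} and apply Lemma \ref{lm:abelian} to $N=H^{(d-1)},\ldots,H^{(0)}$ in turn. This gives a constant $l$ such that $Z_l(H)$ has finite index in $A$ for every finitely generated $H\leq P$. Take $H=\gen{y_1,\ldots,y_l}$.
\end{proof}

\subsection{Conclusion}
It remains to pass from finite images to trivial ones.

\begin{lemma}\label{lm:amplify}
Let $l,k\geq1$ and let $Q$ be a finitely generated nilpotent group or Lie ring of class at least $2lk$. Then $Q$ has an abelian normal subgroup $A$ and elements $y_1,\ldots,y_l$ such that $a\mapsto[a,y_1,\ldots,y_l]$ takes at least $k/2^l$ values on $A$.
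\end{lemma}
\begin{proof}
Let $A$ be a maximal abelian normal subgroup. Since $Q$ is nilpotent, $A$ is its own centraliser. Put $A_0=A$ and $A_{j+1}=[A_j,Q]$. If $A_j=0$ with $j\geq1$, then $[A,\gamma_j(Q)]\leq A_j=0$, so $\gamma_j(Q)\leq A$ and $\gamma_{2j}(Q)$ is trivial. Hence $A_{lk}\neq0$, and therefore $A_j\neq A_{j+1}$ for all $j\leq lk$.

For $1\leq s\leq k$ we may thus choose $a_s\in A_{l(s-1)}$ such that the map
\[\mu_s:Q^l\to A_{ls}/A_{ls+1},\qquad(y_1,\ldots,y_l)\mapsto[a_s,y_1,\ldots,y_l]+A_{ls+1}\]
is nonzero. This map is a homomorphism in each variable. The elements $y_1$ for which $\mu_s(y_1,\cdot,\ldots,\cdot)$ vanishes identically form a proper subgroup of $Q$. Once $y_1$ is chosen outside this subgroup, the same holds for $y_2$, and so on. By Lemma \ref{lm:subproduct}, independent random elements $y_1,\ldots,y_l$ satisfy $\mu_s(y_1,\ldots,y_l)\neq0$ with probability at least $2^{-l}$.

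So some tuple $(y_1,\ldots,y_l)$ satisfies this for at least $k/2^l$ values of $s$. The corresponding elements $[a_s,y_1,\ldots,y_l]$ lie in the pairwise disjoint sets $A_{ls}\setminus A_{ls+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a group or a Lie ring with an \NTP\ theory $T$, and let $f:\N\to\N$. There is $c$, depending only on $T$ and $f$, such that every $f$-bounded subgroup (respectively subring) of $G$ is nilpotent of class at most $c$.
\end{theorem}
\begin{proof}
Let $l$ be as in Corollary \ref{cor:finite}. If there is no such $c$, then for each $k$ some model $G_k$ of $T$ has a finitely generated $f$-bounded subgroup $Q_k$ of class at least $2lk$. Let $A_k$ and $y_{1k},\ldots,y_{lk}$ be given by Lemma \ref{lm:amplify} for $Q_k$.

Take ultraproducts along a nonprincipal ultrafilter on $\N$. We obtain a model of $T$, an $f$-bounded subgroup $P$ of it, an abelian normal subgroup $A$ of $P$, and elements $y_1,\ldots,y_l\in P$ such that $a\mapsto[a,y_1,\ldots,y_l]$ has infinite image on $A$. This contradicts Corollary \ref{cor:finite}.
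\end{proof}

Theorem A follows from Theorem \ref{thm:main} and Fact \ref{fact:zelmanov}. We also extend the theorem of \cite{dEDT} from NIP to \NTP.

\begin{corollary}\label{cor:rings}
An associative ring $R$ with an \NTP\ theory which satisfies an identity $x^n=0$ is nilpotent.
\end{corollary}
\begin{proof}
The matrices $\left(\begin{smallmatrix}0&a\\0&x\end{smallmatrix}\right)$ with $a,x\in R$ form a ring definable in $R$, in which all $(n+1)$-th powers vanish. Its Lie ring is $(2n+1)$-Engel, hence nilpotent by Theorem A. Writing these matrices as pairs $(a,x)$, we have $[(a,0),(0,x_1),\ldots,(0,x_c)]=(ax_1\cdots x_c,0)$. So $R$ is nilpotent.
\end{proof}

\section{Solution for locally finite \NTP\ groups of finite exponent}

\subsection{Notations}
In this section $G$ is a group with an \NTP\ theory $T$, and $H\leq G$ is locally finite of exponent $e$. \textit{Bounded} means bounded in terms of $T$ and $e$. By Fact \ref{fact:zelmanov} and Theorem \ref{thm:main}, the nilpotent subgroups of $H$ have bounded class.

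We use the standard properties of coprime action and of the generalised Fitting subgroup \cite[Chapters 6 and 8]{KS}. From the classification of finite simple groups, we use that only finitely many of them have exponent dividing $e$.

\subsection{Preparation}

\begin{lemma}\label{lm:product}
Let $Z\trianglelefteq U\leq G$. Let $S_1,\ldots,S_r\leq U$ be subgroups which centralise each other and whose images in $U/Z$ generate their direct product. Suppose that for each $i$ there are $u_i\in S_i$ and $x_i\in G$ such that $x_i$ normalises $S_i$, centralises $S_j$ for $j\neq i$, and satisfies $[u_i,x_i]\notin Z$. Then $r<m(1)^2$.
\end{lemma}
\begin{proof}
Otherwise, index $m(1)^2$ of these data by pairs $(i,j)$ with $1\leq i,j\leq m(1)$. Put $X_i=\prod_jx_{ij}$ and $v_{ij}=[u_{ij},x_{ij}]$. The $v_{ij}$ are pairwise distinct, since their images are nontrivial elements of distinct direct factors. The element $X_i$ acts on $S_{ij}$ as $x_{ij}$ does, and it centralises $S_{kj}$ for $k\neq i$. So for any $\eta$, the element $z=\prod_ku_{k\eta(k)}$ satisfies $[z,X_i]=v_{i\eta(i)}$ for all $i$. The pairs $(X_i,v_{ij})$ form an $m(1)$-array for $\varphi_1$, a contradiction.
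\end{proof}

\begin{lemma}\label{lm:coprime}
Let $p\neq q$ be primes. If a finite $q$-subgroup $Q\leq H$ normalises a finite $p$-subgroup $P\leq H$, then $|Q:C_Q(P)|$ is bounded.
\end{lemma}
\begin{proof}
A maximal abelian normal subgroup of $Q/C_Q(P)$ is its own centraliser and has exponent dividing $e$. So it suffices to bound the rank of an elementary abelian subgroup $R$ of $Q/C_Q(P)$. Put $R_j=C_R(\zeta_j(P))$. Since $P$ has bounded class, it suffices to bound the rank $r$ of each quotient $R_j/R_{j+1}$.

Put $E=R_j$, $Z=\zeta_j(P)$ and $U=\zeta_{j+1}(P)$. Then $U/Z$ is abelian. By coprime action, the kernel of the action of $E$ on $U/Z$ is $R_{j+1}$. For each subgroup $K$ of index $q$ in $E$, let $S_K=[C_U(K),E]$. Again by coprime action, the image of $S_K$ in $U/Z$ is $[C_{U/Z}(K),E]$, and $[U/Z,E]$ is the direct product of these images. Hence $R_{j+1}$ is the intersection of those $K$ for which $S_K\not\leq Z$.

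Among these we can choose $K_1,\ldots,K_r$, together with elements $x_1,\ldots,x_r\in E$, such that $x_i\in K_k$ if and only if $i\neq k$. Write $S_i=S_{K_i}$. Then $x_i$ centralises $S_k$ for $k\neq i$, and $[S_i,x_i]=[S_i,E]=S_i$. In particular there is $u_i\in S_i$ with $[u_i,x_i]\notin Z$.

It remains to see that the $S_i$ centralise each other. They lie in $S=[U,E]$, which centralises $Z$ by the three subgroups lemma. As $[S,S]\leq Z$, the group $S$ has class at most $2$. Let $u\in S_k$ with $k\neq i$. The map $v\mapsto[u,v]$ is a homomorphism on $S$, and
\[[u,v^{x_i}]=[u,v]^{x_i}=[u,v].\]
So this homomorphism is trivial on $[S_i,x_i]=S_i$. Lemma \ref{lm:product}, applied with preimages in $Q$ of the $x_i$, now bounds $r$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:exponent}
Every locally finite subgroup of finite exponent of a group with an \NTP\ theory is nilpotent-by-finite.
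\end{theorem}
\begin{proof}
Let $F$ be a finite subgroup of $H$, and let $U$ be the product of its components. We apply Lemma \ref{lm:product} to the components $S_i$, with $Z$ the centre of $U$ and with $u_i,x_i\in S_i$. It shows that there are boundedly many components. Each is quasisimple of exponent dividing $e$, so has bounded order. Hence $C_F(U)$ has bounded index in $F$.

Let $p$ be a prime dividing $e$. By Lemma \ref{lm:coprime}, the Sylow $q$-subgroups of $F/C_F(O_p(F))$ have bounded order for $q\neq p$. So a Sylow $p$-subgroup of this quotient has bounded index, and so does its core. Thus some normal subgroup $F_p$ of bounded index in $F$ induces a $p$-group of automorphisms on $O_p(F)$.

The subgroup $F_0=C_F(U)\cap\bigcap_{p\mid e}F_p$ has bounded index in $F$. It acts nilpotently on the Fitting subgroup $W=\prod_pO_p(F)$. For large $k$, the group $\gamma_k(F_0)$ centralises the generalised Fitting subgroup $UW$, and is therefore contained in $W$. Hence $F_0$ is nilpotent.

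We have found $b$ and $c$ such that every finite $F\leq H$ has a subgroup $F_0$ of index at most $b$ and class at most $c$. Take an ultrafilter on the set of finite subgroups of $H$ which contains $\set{F\mid h\in F}$ for each $h\in H$. The elements of $H$ that lie in $F_0$ for almost all $F$ form a subgroup of index at most $b$ and class at most $c$.
\end{proof}

\begin{remark}
This proves Theorem B. By the solution of the restricted Burnside problem, it applies to residually finite groups and to pseudofinite groups of finite exponent. It also applies to $\omega$-categorical groups, the case considered in \cite[Conjecture 0.2]{Kru}.
\end{remark}

\section{Solution for Engel groups and $2$-groups with a simple theory}

\subsection{Preparation}
The first lemma is purely group-theoretic.

\begin{lemma}\label{lm:local}
Let $L$ be an Engel group or a $2$-group. Suppose that the nilpotent subgroups of $L$ have class at most $c$, and that every nontrivial nilpotent subgroup has a nilpotent normaliser. Then $L$ is nilpotent.
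\end{lemma}
\begin{proof}
By Zorn's lemma, every nilpotent subgroup lies in a maximal one. We prove the following by descending induction on $j\leq c$.
\begin{enumerate}
\item[$(\ast)_j$] If $M$ is a maximal nilpotent subgroup and $\zeta_j(M)\leq I\leq M$ with $I\neq1$, then every nilpotent subgroup containing $I$ lies in $M$.
\end{enumerate}
For $j=c$ we have $I=M$ and this is clear. Assume $(\ast)_{j+1}$, and let $M,I$ be as in $(\ast)_j$. Let $N$ be a nilpotent subgroup containing $I$, and put $J=M\cap N$. The group $N_L(J)$ is nilpotent. It contains $N_M(J)$, which contains $\zeta_{j+1}(M)$. So $N_L(J)\leq M$ by $(\ast)_{j+1}$. Then $J$ is its own normaliser in the nilpotent group $N$, so $N=J\leq M$.

By $(\ast)_0$, distinct maximal nilpotent subgroups intersect trivially. Suppose that $L$ is not nilpotent and let $M$ be a maximal nilpotent subgroup. Then $1\neq M\neq L$ and $N_L(M)=M$. Hence $M\cap M^g=1$ for all $g\notin M$. Fix such a $g$.

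Suppose that $L$ is Engel, and let $1\neq a\in M$. The sequence $g,[g,a],[g,a,a],\ldots$ reaches $1$, so it has a term $y\notin M$ with $[y,a]\in M$. Since $[y,a]=(a^y)^{-1}a$, we get $1\neq a^y\in M\cap M^y$, a contradiction.

Suppose that $L$ is a $2$-group, and let $a\in M$ be an involution. Then $\gen{a,a^g}$ is a finite $2$-group, so it lies in $M$ by $(\ast)_0$. Thus $1\neq a^g\in M\cap M^g$, again a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem C]
We view $G$ as a pure group and may assume that it is $\aleph_1$-saturated. Under either hypothesis, the finite sections of $G$ are nilpotent and its soluble-by-finite subgroups are locally nilpotent. For Engel groups this follows from Fact \ref{fact:zorn}. For $2$-groups it holds because soluble-by-finite periodic groups are locally finite. By Fact \ref{fact:zelmanov} and Theorem \ref{thm:main}, there is $c$ such that
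\begin{equation}\label{eq:class}
\text{every soluble-by-finite subgroup of $G$ is nilpotent of class at most $c$.}
\end{equation}
Assume that $G$ is not nilpotent.

\begin{claim}
There is a non-nilpotent subgroup $K\leq G$ such that, for every definable subgroup $E\leq G$, the group $K\cap E$ is nilpotent or has finite index in $K$.
\end{claim}
\begin{proof}
Suppose not. We choose definable subgroups $E_\alpha$, for $\alpha<\omega_1$, such that each $K_\alpha=\bigcap_{\beta<\alpha}E_\beta$ is non-nilpotent and $K_{\alpha+1}$ has infinite index in $K_\alpha$. Here $K_0=G$, and the successor steps are given by our supposition. Let $\alpha<\omega_1$ be a limit. Each $K_\beta$ with $\beta<\alpha$ contains elements with $[x_0,\ldots,x_c]\neq1$. By saturation so does $K_\alpha$, and then $K_\alpha$ is non-nilpotent by \eqref{eq:class}.

There are $\alpha_0<\alpha_1<\ldots$ such that the $E_{\alpha_i}$ are defined by instances of one formula. The intersection $E_{\alpha_0}\cap\ldots\cap E_{\alpha_i}$ contains $K_{\alpha_{i+1}}$, so it meets $E_{\alpha_{i+1}}$ in a subgroup of infinite index. This contradicts Fact \ref{fact:simple} (1).
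\end{proof}

Let $F$ be the Hirsch--Plotkin radical of $K$, that is, its largest locally nilpotent normal subgroup. It contains every nilpotent subnormal subgroup of $K$ \cite[\S12.1]{Rob}. By \eqref{eq:class}, $F$ is nilpotent, and the preimage in $K$ of any nilpotent subgroup of $L=K/F$ is nilpotent of class at most $c$. In particular $L$ is not nilpotent.

By Lemma \ref{lm:local}, some nontrivial nilpotent subgroup $I/F$ of $L$ has a non-nilpotent normaliser. Then $I$ is nilpotent and $N_K(I)$ is not. By Fact \ref{fact:simple} (2) and \eqref{eq:class}, $I$ is contained in a definable nilpotent subgroup $E$ normalised by $N_K(I)$. The subgroup $N_G(E)$ is definable, and $N_K(E)=K\cap N_G(E)$ is not nilpotent. By the claim, $N_K(E)$ has finite index in $K$. As the finite quotients of $K$ are nilpotent, $N_K(E)$ is subnormal in $K$. Hence $E\cap K$ is a nilpotent subnormal subgroup of $K$, and $I\leq E\cap K\leq F$. This contradicts $I/F\neq1$.
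\end{proof}

\end{document}
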